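\documentclass[twoside]{article}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage[mathcal]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\l{\lambda}
\def\a{\alpha}
\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\e{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global Birkhoff coordinates and convexity \\ for the periodic Toda lattices of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}
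\maketitle

\begin{abstract}
We construct global real analytic Birkhoff coordinates for the periodic Toda lattice of every affine root system, twisted or untwisted. In these coordinates the Hamiltonian has a positive definite Hessian with respect to the actions on the entire closed orthant.
\end{abstract}

\section{Introduction} \label{introduction}

Let $E$ be a Euclidean space of dimension $r \geq 1$, spanned by vectors $\a_0, \ldots, \a_r$ for which the numbers $2\ip{\a_n}{\a_k}/\ip{\a_n}{\a_n}$ form an indecomposable Cartan matrix of affine type (see \cite{kac}, Chapter 4). There are unique coprime positive integers $m_n$ with $\sum_{n=0}^r m_n \a_n = 0$, and we put $h := \sum_{n=0}^r m_n$. Following Bogoyavlensky \cite{bog}, the periodic Toda lattice of this type is the system on $E \times E$ with Hamiltonian
$$ H = \frac{1}{2} |p|^2 + \sum_{n=0}^r c_n e^{\ip{\a_n}{q}} \qquad (c_n > 0). $$
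For $E = \{ q \in \R^N : \sum q_n = 0 \}$ and $\ip{\a_n}{q} = q_n - q_{n+1}$, with indices modulo $N$, this is the classical lattice of period $N$ with its center of mass removed. Its type is $A_{N-1}^{(1)}$.

All values of the constants $c_n$ can be treated at once by means of the Flaschka variables $b := -p$ and $a_n := \sqrt{c_n} \, e^{\ip{\a_n}{q}/2}$. They range over
$$ \M := E \times \R_{>0}^{r+1}, $$
and $H = \frac{1}{2}|b|^2 + \sum_{n=0}^r a_n^2$. The canonical bracket induces a Poisson structure $J$ on $\M$, for which the Hamiltonian vector field of a function $F$ is
\begin{equation} \label{hamvf}
\dot{b} = \frac{1}{2} \sum_{n=0}^r a_n \, \partial_{a_n} F \; \a_n, \qquad \dot{a}_n = -\frac{1}{2} a_n \ip{\a_n}{\nabla_b F}.
\end{equation}
The symplectic leaves of $J$ are the level sets of the Casimir function
$$ C := \Big( \prod_{n=0}^r a_n^{m_n} \Big)^{1/h}. $$
Each choice of the $c_n$ identifies $E \times E$ symplectically with one leaf.

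Our model space is $\P := \R^{2r} \times \R_{>0}$. It carries the Poisson structure $J_0$ which is canonical on the first factor and has the last coordinate as a Casimir function. The main result is the following.

\begin{theorem} \label{sumthm}
For every affine type there is a map
$$ \Omega: (\M, J) \to (\P, J_0), \qquad (b,a) \mapsto \big( (x_n, y_n)_{1 \leq n \leq r}, C \big) $$
such that the following holds.
\begin{itemize}
\item[(i)] $\Omega$ is a real analytic diffeomorphism and preserves Poisson brackets.
\item[(ii)] $H \circ \Omega^{-1} = \hat{H}(I, C)$, where $I_n = (x_n^2 + y_n^2)/2$ and $\hat{H}$ is real analytic on $\R_{\geq 0}^r \times \R_{>0}$.
\item[(iii)] The Hessian $\partial_I^2 \hat{H}(I, C)$ is positive definite at every point of $\R_{\geq 0}^r \times \R_{>0}$, including those at which some of the actions vanish.
\end{itemize}
\end{theorem}

By (iii), on each leaf the frequency map $I \mapsto \partial_I \hat{H}$ is a diffeomorphism of the closed orthant onto its image. Kolmogorov's nondegeneracy condition and the convexity condition of Nekhoroshev's theorem thus hold for all values of the actions. For the types $A$, $D$, $E$ we also obtain integral formulas for the actions, an exact formula for the Hessian, and the normal form up to order four (see section \ref{actions}).

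\emph{Related work:} For type $A_{N-1}^{(1)}$, statements (i) and (ii) are the theorem of Henrici and Kappeler \cite{hk2}, which rests on \cite{hk1}. (Their phase space has the mean momentum $C_1$ as an additional Casimir function. It splits off and adds $N C_1^2/2$ to $H$.) In \cite{hk3, hk4} they proved (iii) for this type on the \emph{open} orthant and near $I = 0$. The size of the complex domain of their map for large $N$ was studied in \cite{bm}, and the singularities of the classical lattice in \cite{bi}. Henrici \cite{hen1, hen2} obtained Birkhoff coordinates and Nekhoroshev stability for the lattice with fixed ends, which has type $D_{r+1}^{(2)}$, by viewing it as the fixed point set of a symmetry of the classical lattice. Such reductions of a cycle do not reach the diagrams with a branch node or the exceptional ones. To our knowledge, (i) and (ii) are new for all of those, and (iii) is new on the boundary of the orthant even for the classical lattice. Ostrover, Ramos, and Sepe \cite{ors} applied \cite{hk2} to Lagrangian products and proposed to study the other root systems. For the complex geometry of these systems see \cite{don, jy}.

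The construction in \cite{hk2} uses the Dirichlet eigenvalues of a Jacobi matrix. We work with the invariants of the Weyl group instead and do not need formulas for the angles. Several ingredients come from elsewhere. The Lax operator and the solution of Lax equations by factorization are from \cite{avm, rsts}. Our actions generalize those of Flaschka and McLaughlin \cite{flmc} and are real periods of the differential studied in \cite{mw, don}. The real zeroes of the discriminant and their division into two groups (Proposition \ref{branch}) belong to Saito's theory \cite{saito}, and Lemma \ref{coord} reflects the Frobenius structure of the orbit space (cf. \cite{dub}); we prove what we need of both. Linearization by an Euler-like vector field is a known device \cite{mein}, and so is the folding of diagrams \cite{ot}.

\emph{Outline of the paper:} Sections \ref{tools}--\ref{proofhess} deal with the simply laced types. Section \ref{tools} describes the spectrum of the Lax operator. In section \ref{actions} we define the actions and state their two main properties: their flows are $2\pi$-periodic, and the Hessian of $H$ with respect to them is an explicit sum of squares. These are proved in sections \ref{proofper} and \ref{proofhess}. The Birkhoff map is obtained in section \ref{birkhoff} by linearizing the torus action globally. In section \ref{final} we pass to the remaining types and complete the proof of Theorem \ref{sumthm}. A monotonicity property, which fixes the signs in the sum of squares, is established in Appendix \ref{proofmono}.

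\section{Preliminaries} \label{tools}

Until section \ref{final} the type is $A_r^{(1)}$, $D_r^{(1)}$, or $E_r^{(1)}$, with $r \geq 2$. A common rescaling of the $\a_n$ multiplies $J$ by a constant, so we may assume $|\a_n|^2 = 2$. With a suitable numbering, $\a_1, \ldots, \a_r$ are the simple roots of a finite root system with highest root $-\a_0$ and Coxeter number $h \geq 3$, and $m_0 = 1$. We work on the leaf $\M_0 \cong E \times E$ given by $c_n = m_n$. On it $H$ is proper, and its only critical point is the minimum $H(0) = h$.

\emph{Invariants:} We use the following standard facts (see \cite{hum}, Chapter 3, and \cite{kos}). Let $W$ be the Weyl group, $E_+$ the open fundamental chamber, and $\h := E \otimes \C$ with the bilinear extension of $\ip{\cdot}{\cdot}$. The $W$-invariant polynomials are freely generated by real homogeneous polynomials $P_1(\l) = \frac{1}{2}\ip{\l}{\l}, P_2, \ldots, P_r$ of degrees $2 = d_1 < d_2 \leq \ldots \leq d_{r-1} < d_r = h$, with $2\sum (d_j - 1) = rh$. The map $P = (P_j): \h \to \C^r$ is proper and its fibers are the $W$-orbits. Its Jacobian vanishes exactly on the root hyperplanes. Points off these hyperplanes are called regular. In particular $\U := P(E_+)$ is an open connected subset of $\R^r$. We write $\e := (0, \ldots, 0, 1) \in \R^r$.

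Let $\g = \mathfrak{n}_- \oplus \h \oplus \mathfrak{n}_+$ be the corresponding complex simple Lie algebra and $G \subset GL(\g)$ its adjoint group. The $P_j$ and $\ip{\cdot}{\cdot}$ extend $G$-invariantly to $\g$. The common zeroes of the $P_j$ are the nilpotent elements, and an element with the same invariants as a regular $\l \in \h$ is conjugate to $\l$. Let $X \mapsto X^*$ be the adjoint operation defined by a compact real form containing $iE$. Commuting self-adjoint elements can be simultaneously conjugated into $E$.

\emph{Lax operator:} For $0 \leq n \leq r$ choose root vectors $e_n$ of weight $\a_n$ such that $f_n := e_n^*$ satisfies $\ip{e_n}{f_n} = 1$. Then $[e_n, f_k] = \delta_{nk} \a_n$. Put
$$ L(z) := b + \sum_{n=1}^r a_n (e_n + f_n) + a_0 (z e_0 + z^{-1} f_0), \qquad t(z) := \frac{z + z^{-1}}{2}. $$
The element $\Lambda := \sum_{n=0}^r \sqrt{m_n} \, e_n$ satisfies $[\Lambda, \Lambda^*] = \sum m_n \a_n = 0$ and hence is semisimple.

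\begin{lemma} \label{laxlemma}
After multiplying $e_0$ by a phase and $P_r$ by a positive constant, one has on $\M_0$
\begin{equation} \label{laxinv}
P(L(z)) = u(b,a) + t(z) \, \e,
\end{equation}
where $u = (u_j)$ is a real polynomial map with $u_1 = H$. The differentials $du_1, \ldots, du_r$ are linearly independent at some point of $\M_0$.
\end{lemma}

\begin{proof}
Consider $P_j(b + \sum_n (\xi_n e_n + \xi_n' f_n))$. By invariance under the maximal torus, the multi-indices $k, l$ of any monomial $\xi^k \xi'^l$ occurring in it satisfy $k - l \in \Z m$. As $d_j \leq h$, the only terms with $k \neq l$ are multiples of $\xi^m$ and $\xi'^m$ in $P_r$. Their coefficients are complex conjugate, because $P$ is real on self-adjoint elements, and nonzero, because $P(\Lambda) \neq 0$. Since $\prod a_n^{m_n}$ is constant on $\M_0$, this gives (\ref{laxinv}). Clearly $\frac{1}{2}\ip{L}{L} = H$. Finally, $u_j - P_j(b)$ has degree less than $d_j$ in $b$. So the top degree part of the polynomial $\det (\partial u/\partial b)$ in $b$ is the Jacobian of $P$.
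\end{proof}

\emph{Coxeter circle:} For $1 \leq n,k \leq r$ let $c_{nk} := 2\delta_{nk} - \ip{\a_n}{\a_k}$ be the adjacency matrix of the finite Dynkin diagram. It has an eigenvector $v$ with positive entries and eigenvalue $2\cos(\pi/h)$. Choose signs $\eps_n = \pm$ which are opposite on adjacent nodes. The roots $\a_n$ with $\eps_n = \eps$ are mutually orthogonal. Let $W_\eps$ be the group generated by their reflections, and $w_\eps$ the product of these reflections. Define $\mu(\theta) \in \h$ by
$$ \ip{\a_n}{\mu(\theta)} = v_n \sin \theta \quad (\eps_n = +), \qquad \ip{\a_n}{\mu(\theta)} = v_n \sin \Big( \frac{\pi}{h} - \theta \Big) \quad (\eps_n = -). $$
The eigenvalue equation gives $w_+ \mu(\theta) = \mu(-\theta)$ and $w_- \mu(\theta) = \mu(2\pi/h - \theta)$. Thus $P_j(\mu(\theta))$ is an even, $2\pi/h$-periodic trigonometric polynomial of degree at most $d_j$. It is constant for $j < r$, and not for $j = r$, as $P$ has finite fibers. Reversing all signs $\eps_n$ if necessary and rescaling $v$, we get
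\begin{equation} \label{circle}
P(\mu(\theta)) = u^0 + \cos(h\theta) \, \e.
\end{equation}
Here $u^0 \in \U$, since $\mu(\theta) \in E_+$ for $0 < \theta < \pi/h$. Write $\mu(\theta) = e^{i\theta} \zeta + e^{-i\theta} \bar{\zeta}$. Then $\zeta$ is regular and $P(\zeta) = \e/2$.

\emph{Discriminant:} Define the polynomial matrix $\G$ by $\G(P(\l)) = (\ip{\nabla P_j}{\nabla P_k})_{j,k}$ and put
$$ \Delta(t,u) := \det \G(u + t\e). $$
It vanishes if and only if the solutions of $P(\l) = u + t\e$ are not regular. As $d_j + d_k - 2 < 2h$, the matrix $\G(u + t\e)$ is an \emph{affine} function of $t$. For $u \in \U$ it is real symmetric for real $t$ and positive definite at $t = 0$. Hence all zeroes of $\Delta(\cdot, u)$ are real and nonzero. The polynomial $\det \G$ has weighted degree $rh$, so the leading term of $\Delta(\cdot, u)$ is $t^r \det \G(\e) \neq 0$. In particular these zeroes are locally bounded in $u$.

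\emph{Spectrum:} For $u \in \U$ let $\l(t) \equiv \l(t,u)$ be the holomorphic solution of
$$ P(\l(t)) = u + t\e, \qquad \l(0) \in E_+, $$
defined near $t = 0$ and continued to both half planes $\pm \im t > 0$. It satisfies $\l(\bar{t}) = \overline{\l(t)}$. For large $|t|$, the vector $t^{-1/h} \l(t)$ is the image of $\e + (t^{-d_j/h} u_j)_j$ under one of the finitely many local inverses of $P$ at $\e$. In each half plane this inverse is the same for all $u$, since $\U$ is connected. So there are constant vectors $\zeta_\pm$ such that, as $t \to \infty$ in $\pm \im t > 0$,
\begin{equation} \label{asymp}
\l(t) = t^{1/h} \zeta_\pm + O(|t|^{-1/h}), \qquad \partial_u^\beta \l(t) = O(|t|^{-1/h}) \quad (|\beta| \geq 1),
\end{equation}
locally uniformly in $u$. Let $\Pi_\eps := \{ t \in \C : \eps \re t \geq 0 \}$. Square roots denote the principal branch.

\begin{prop} \label{branch}
For $u \in \U$, $\eps = \pm$, and $t \in \Pi_\eps \setminus \R$,
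\begin{equation} \label{decomp}
\l(t) = \l_\eps(t) + \frac{1}{2} \sum_{\eps_n = \eps} \sqrt{\tau_n - \eps t} \; g_n(\eps t) \, \a_n.
\end{equation}
Here $\tau_n > 0$, and $g_n(s)$ is holomorphic on $\Pi_+$ and positive for $s \geq 0$. The function $\l_\eps$ is holomorphic on $\Pi_\eps$, real for real $t$, and orthogonal to the $\a_n$ with $\eps_n = \eps$. All these quantities are real analytic in $u$.
\end{prop}

\begin{proof}
By symmetry we may take $\eps = +$. We claim that $Q(\l(t))$ extends holomorphically to $\Pi_+$ for every $W_+$-invariant polynomial $Q$.

For $u = u^0$ we have $\l(\cos h\theta) = \mu(\theta)$ on the strip $0 < \re \theta < \pi/h$. For any root $\beta$, the function $\ip{\beta}{\mu(\theta)}$ is a real combination of $\cos\theta$ and $\sin\theta$ without zeroes in $(0, \pi/h)$, and it has no nonreal zeroes. So $\Delta(\cdot, u^0)$ vanishes only at $\pm 1$. The stabilizer of $\mu(0)$ is $W_+$, hence $Q = \tilde{Q} \circ P$ near $\mu(0)$ with $\tilde{Q}$ holomorphic. For $u$ close to $u^0$, the zeroes of $\Delta(\cdot, u)$ in $\Pi_+$ lie in a small disc around $1$, over which $\l$ stays close to $\mu(0)$. There $Q(\l(t)) = \tilde{Q}(u + t\e)$, and the claim follows for these $u$.

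For general $u$, let $D \subset \Pi_+$ be a half disc centered at $0$ whose radius exceeds the moduli of all zeroes of $\Delta(\cdot, u)$. Continuation along $\partial D$ changes $\l$ by an element of $W$ which is locally constant in $u$, and hence equal to its value $w_+$ at $u^0$. So $Q(\l)$ is single-valued along $\partial D$. The moments $\int_{\partial D} t^k Q(\l(t,u)) \, dt$, $k \geq 0$, do not depend on the radius and are real analytic on $\U$. They vanish near $u^0$, hence everywhere. The Cauchy integral of $Q(\l)$ over $\partial D$ therefore vanishes outside $D$, and inside $D$ it gives the required extension, analytic in $u$.

Let $\l_+$ be the component of $\l$ orthogonal to the $\a_n$ with $\eps_n = +$. The claim applies to $\l_+$ and to $\ip{\a_n}{\l}^2$ for these $n$. The latter function has no zeroes on $\partial D$. By the argument principle it has as many zeroes in $\Pi_+$ as for $u = u^0$, where it equals $v_n^2 \sin^2\theta$. So it has exactly one zero $\tau_n$, which is simple and therefore analytic in $u$. Being a zero of $\Delta(\cdot, u)$, it is real and positive. Take for $g_n(s)$ the square root of $\ip{\a_n}{\l(s)}^2/(\tau_n - s)$ which is positive at $0$.
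\end{proof}

We abbreviate
$$ \ell_n(s) := \ip{\a_n}{\l(\eps_n s)} = \sqrt{\tau_n - s} \; g_n(s), \qquad \eta_n := \frac{1}{8} \, g_n(\tau_n)^2 > 0. $$
From (\ref{circle}) one reads off that
\begin{equation} \label{atu0}
\tau_n = 1, \qquad g_n(1) = \sqrt{2} \, v_n / h \qquad \textrm{at } u = u^0.
\end{equation}

\begin{lemma} \label{coord}
The functions $\tau_1, \ldots, \tau_r$ are local coordinates near every point of $\U$. With $\E := \sum_k \tau_k \, \partial/\partial \tau_k$ one has
\begin{equation} \label{euler}
\E \l = \Big( \frac{1}{h} - t \partial_t \Big) \l, \qquad \frac{\partial u_1}{\partial \tau_n} = h \eta_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative along a real tangent vector of $\U$. By (\ref{decomp}), $\ip{\partial \l}{\partial \l}$ is meromorphic in $t$ on $\C$, and by (\ref{asymp}) it tends to zero at infinity. So it is the sum of its principal parts,
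\begin{equation} \label{orth}
\ip{\partial \l}{\partial \l} = \sum_{n=1}^r \frac{\eta_n (\partial \tau_n)^2}{\tau_n - \eps_n t}.
\end{equation}
At $t = 0$ the left hand side is a positive definite form, so the $d\tau_n$ are independent. The substitution $u_j \mapsto \kappa^{d_j} u_j$, $t \mapsto \kappa^h t$ multiplies $\l$ by $\kappa$ and $\tau_n$ by $\kappa^h$. This gives the first identity. At $t = 0$ it yields $\partial u_1 = \ip{\l}{\partial \l} = h \ip{\E \l}{\partial \l}$, and the second identity follows by polarizing (\ref{orth}).
\end{proof}

The next lemma is proved in Appendix \ref{proofmono}.

\begin{lemma} \label{mono}
For $u \in \U$, $s > 0$, and all $n, l$, one has $\partial g_n/\partial s \leq 0$ and $\partial g_n/\partial \tau_l \leq 0$.
\end{lemma}

\section{Action variables} \label{actions}

We first locate the values of the integrals $u(b,a)$.

\begin{lemma} \label{range}
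The map $u$ sends $\M_0$ into $\U_1 := \{ u \in \U : \tau_n \geq 1 \textrm{ for all } n \}$ and the origin to $u^0$. For $u \in u(\M_0)$, the polynomial $\Delta(\cdot, u)$ has no zeroes in $(-1,1)$.
\end{lemma}

\begin{proof}
For $|z| = 1$, $L(z)$ is self-adjoint. Hence $u + t\e \in P(E)$ and $\G(u + t\e) \geq 0$ for $-1 \leq t \leq 1$. This matrix is affine in $t$ and invertible for all but finitely many $t$, so it is positive definite on $(-1,1)$. Thus $u \in \U$, and $\tau_n \geq 1$ because $\Delta(\eps_n \tau_n, u) = 0$.

At the origin, an element of the maximal torus conjugates $L(e^{ih\theta})$ to $e^{i\theta} \Lambda + e^{-i\theta} \Lambda^*$. As $[\Lambda, \Lambda^*] = 0$, this is conjugate to $e^{i\theta} \zeta' + e^{-i\theta} \bar{\zeta}'$ for a fixed $\zeta' \in \h$. The coefficients of $e^{i d_j \theta}$ in (\ref{laxinv}) give $P(\zeta') = \e/2$. So $\zeta' \in W\zeta$, and $u(0) = u^0$ by (\ref{circle}).
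\end{proof}

\begin{definition} \label{actdef}
For $u \in \U_1$ and $1 \leq n \leq r$,
\begin{equation} \label{actformula}
I_n := \frac{1}{\pi} \int_1^{\tau_n} \frac{\ell_n(s)}{\sqrt{s^2 - 1}} \, ds.
\end{equation}
We use the same symbol for the function $I_n \circ u$ on $\M_0$.
\end{definition}

The substitution $s = 1 + x(\tau_n - 1)$ gives
\begin{equation} \label{rho}
I_n = (\tau_n - 1) \rho_n, \qquad \rho_n := \frac{1}{\pi} \int_0^1 \sqrt{\frac{1-x}{x}} \, \frac{g_n(s)}{\sqrt{s+1}} \, dx.
\end{equation}
The function $\rho_n$ is positive and real analytic on all of $\U$, so $I_n$ extends analytically to $\U$. On $\M_0$ it is real analytic and nonnegative, and it vanishes at the origin.

\begin{lemma} \label{mmatrix}
At every point of $\U_1$ the matrix $A_{nk} := \partial I_n/\partial \tau_k$ has positive diagonal entries and nonpositive off-diagonal entries. It is invertible, and $A^{-1}$ has nonnegative entries.
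\end{lemma}

\begin{proof}
For $k \neq n$ we have $A_{nk} = (\tau_n - 1) \, \partial \rho_n/\partial \tau_k \leq 0$ by Lemma \ref{mono}. Next we show that $\sum_k A_{nk} \tau_k = \E I_n$ is positive. If $\tau_n = 1$, it equals $\rho_n$. If $\tau_n > 1$, then by (\ref{euler})
$$ \E I_n = \frac{1}{\pi} \int_1^{\tau_n} \Big( \frac{\ell_n(s)}{h} - s \ell_n'(s) \Big) \frac{ds}{\sqrt{s^2-1}} > 0, $$
since $\ell_n$ is positive and, by Lemma \ref{mono}, decreasing. Hence $(A_{nk} \tau_k)$ is the product of a positive diagonal matrix and $\mathrm{Id} - S$, where $S$ has nonnegative entries and row sums less than $1$. The Neumann series for $(\mathrm{Id} - S)^{-1}$ completes the proof.
\end{proof}

In particular $I_1, \ldots, I_r$ are local coordinates on $\U$ near each point of $\U_1$. The following two propositions are proved in sections \ref{proofper} and \ref{proofhess}, respectively.

\begin{prop} \label{periodic}
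The Hamiltonian flow of each $I_n$ on $\M_0$ preserves $u$ and is $2\pi$-periodic.
\end{prop}

\begin{prop} \label{hess}
Let $u \in \U$ with $\tau_n > 1$ for all $n$. In the coordinates $I$ near $u$, let $\partial$ be a constant vector field and $Z := \sum_k I_k \, \partial/\partial I_k$. Then
\begin{equation} \label{hessformula}
\partial^2 u_1 = \frac{1}{h} \sum_{n=1}^r \frac{\eta_n \, Z\tau_n}{\tau_n^2 - 1} \, (\partial \tau_n)^2.
\end{equation}
\end{prop}

\begin{cor} \label{convex}
The Hessian of $u_1$ with respect to $I$ is positive definite at every point of $\U_1$. Near $u^0$,
\begin{equation} \label{bnf}
u_1 = h + \frac{1}{2} \sum_{n=1}^r v_n I_n + \frac{1}{4h} \sum_{n=1}^r I_n^2 + O(|I|^3), \qquad \textrm{and} \quad \sum_{n=1}^r v_n^2 = 8h.
\end{equation}
\end{cor}

\begin{proof}
We have $I_n = Z I_n = \sum_k A_{nk} Z\tau_k$. By Lemma \ref{mmatrix}, all $Z\tau_k$ are nonnegative, and therefore $A_{nn} Z\tau_n \geq I_n = (\tau_n - 1)\rho_n$. Now (\ref{hessformula}) gives
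$$ \partial^2 u_1 \geq \frac{1}{h} \sum_{n=1}^r \frac{\eta_n \rho_n}{(\tau_n + 1) A_{nn}} \, (\partial \tau_n)^2. $$
Both sides are continuous up to the boundary of $\U_1$, and the right hand side is positive definite there as well.

At $u^0$, (\ref{atu0}) gives $\rho_n = v_n/(2h)$, $\eta_n = \rho_n^2$, and $dI_n = \rho_n d\tau_n$. So $\partial u_1/\partial I_n = v_n/2$ by (\ref{euler}). Moreover $Z\tau_n/(\tau_n - 1) = 1 - Z \log \rho_n$ tends to $1$ as $u \to u^0$, so that (\ref{hessformula}) becomes $\frac{1}{2h} \sum (\partial I_n)^2$. Finally, $u_1 = H(0) = h$ at $u^0$, and the identity $\E u_1 = 2u_1/h$ reads $h \sum \eta_n = 2$.
\end{proof}

For type $A_{N-1}^{(1)}$ one has $h = N$ and $v_n = 4\sin(n\pi/N)$, and (\ref{bnf}) is the normal form found in \cite{hk3}. The proportionality of the linear frequencies to $v$ is known from affine Toda field theory \cite{fre}.

\section{Birkhoff map} \label{birkhoff}

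By Proposition \ref{periodic} the $I_n$ Poisson commute with each other and with $H$. They generate a real analytic symplectic action $(T_\theta)$ of $\T^r = (\R/2\pi\Z)^r$ on $\M_0$. This action preserves $H$ and hence fixes the origin. We now linearize it.

Write $\xi = (q,p)$, and let $\omega$ be the symplectic form. The vector field $Y_0(\xi) := \xi/2$ satisfies $\mathcal{L}_{Y_0} \omega = \omega$. Its average with respect to the Haar probability measure,
$$ Y := \int_{\T^r} T_\theta^* Y_0 \, d\theta, $$
is real analytic and $\T^r$-invariant. It satisfies $\mathcal{L}_Y \omega = \omega$ and $Y(\xi) = \xi/2 + O(|\xi|^2)$.

\begin{lemma} \label{complete}
The flow $\psi_s$ of $Y$ is complete, and $\psi_{-s}(\xi) \to 0$ as $s \to \infty$, locally uniformly in $\xi$.
\end{lemma}

\begin{proof}
Put $s_n := \ip{\a_n}{q}$. Since $\sum m_n s_n = 0$,
$$ Y_0 H = \frac{1}{2}|p|^2 + \frac{1}{2} \sum_{n=0}^r m_n s_n e^{s_n} = \frac{1}{2}|p|^2 + \frac{1}{2} \sum_{n=0}^r m_n s_n (e^{s_n} - 1). $$
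The second expression is positive for $\xi \neq 0$. As $s_n \leq \log H$ and $H > 1$, the first is at most $H(1 + \log H)$. Because $H$ is $\T^r$-invariant, $YH$ is the average of $Y_0 H$, so
$$ 0 < YH \leq H (1 + \log H) \qquad (\xi \neq 0). $$
The upper bound shows that $H$ stays finite in finite forward time. The lower bound makes $H$ a strict Lyapunov function for the backward flow. As $H$ is proper, both claims follow.
\end{proof}

\begin{prop} \label{linear}
The limit $\Phi := \lim_{s \to \infty} e^{s/2} \psi_{-s}$ is a real analytic symplectomorphism of $\M_0$ onto $E \times E$ with $\Phi(0) = 0$. If a diffeomorphism $\sigma$ of $\M_0$ preserves $Y$, then $\Phi \circ \sigma \circ \Phi^{-1}$ is linear.
\end{prop}

\begin{proof}
On a small complex ball around $0$ we have $|\psi_{-s}(\xi)| \leq e^{-s/3} |\xi|$ for $s \geq 0$, and thus
$$ \frac{d}{ds} \big( e^{s/2} \psi_{-s}(\xi) \big) = O\big( e^{s/2} |\psi_{-s}(\xi)|^2 \big) = O\big( e^{-s/6} |\xi|^2 \big). $$
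So the limit exists there and is holomorphic, with $\Phi(\xi) = \xi + O(|\xi|^2)$. It is symplectic, as each $e^{s/2} \psi_{-s}$ is. By Lemma \ref{complete} the limit exists on all of $\M_0$, and
$$ \Phi = e^{s/2} \, \Phi \circ \psi_{-s} \qquad (s \in \R). $$
Any compact set is mapped by $\psi_{-s}$, for $s$ large, into a neighborhood of $0$ on which $\Phi$ is injective. Hence $\Phi$ is an injective, analytic, symplectic map. Its image contains a neighborhood of $0$ and is invariant under dilations, so it is all of $E \times E$. Finally, $\Phi \circ \sigma \circ \Phi^{-1}$ commutes with positive dilations. It therefore fixes $0$ and equals its differential there.
\end{proof}

\begin{theorem} \label{adethm}
There are global real analytic canonical coordinates $(x_n, y_n)_{1 \leq n \leq r}: \M_0 \to \R^{2r}$, linear in $\Phi$, such that $(x_n^2 + y_n^2)/2$ is the action $I_n$ of (\ref{actformula}). In these coordinates $H = H_0(I)$, where $H_0$ is real analytic with positive definite Hessian on $\R_{\geq 0}^r$.
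\end{theorem}

\begin{proof}
By Proposition \ref{linear}, $\Phi$ conjugates $(T_\theta)$ to a linear symplectic torus action, which can be diagonalized by linear canonical coordinates $(x_k, y_k)$. Put $I_k' := (x_k^2 + y_k^2)/2$. Since $I_n(0) = 0$, we get
$$ I_n = \sum_{k=1}^r \nu_{nk} I_k' \qquad (\nu_{nk} \in \Z). $$
The $\nu_{nk}$ are nonnegative because $I_n \geq 0$. The matrix $\nu$ is invertible because, by Lemmas \ref{laxlemma} and \ref{mmatrix}, the $dI_n$ are independent somewhere.

By (\ref{bnf}), the frequencies of the linearized system at the origin are $\frac{1}{2} \sum_n v_n \nu_{nk}$. Their squares are the eigenvalues of the Hessian $\sum_{n=0}^r m_n \, \a_n \otimes \a_n$ of the potential, whose trace is $2h$. Hence
$$ \sum_{n,l=1}^r v_n v_l \, (\nu \nu^t)_{nl} = 8h = \sum_{n=1}^r v_n^2. $$
All entries of $\nu \nu^t$ are nonnegative and the diagonal ones are at least $1$. So $\nu \nu^t = \mathrm{Id}$, and $\nu$ is a permutation matrix. After relabeling, $I_n = I_n'$.

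The level sets of $I$ are now the orbits of $\T^r$, so $H = H_0(I)$. Near any point $I(\xi)$ of $\R_{\geq 0}^r$, the function $H_0$ coincides with $u_1$, expressed in the local coordinates $I$ near $u(\xi) \in \U_1$. So it is analytic, and Corollary \ref{convex} applies.
\end{proof}

\section{Proof of Proposition \ref{periodic}} \label{proofper}

We write $I_n$ as a contour integral, derive a Lax equation for its flow, and show that the corresponding factorization problem is trivial at time $2\pi$.

Let $\eps := \eps_n$, and let $\varpi_n \in E$ be defined by $\ip{\varpi_n}{\a_k} = \delta_{nk}$ for $1 \leq k \leq r$. Fix a point of $\M_0$. By Lemma \ref{range}, the zeroes of $z \mapsto \Delta(t(z), u)$ are real. Choose a counterclockwise circle $\Gamma$ in the half plane $\eps \re z > 0$ which encloses all the zeroes in this half plane. Put
$$ \tilde{\l}(z) := \l(t(z)) \quad (\eps \im z < 0), \qquad \tilde{\l}(z) := w_\eps \l(t(z)) \quad (\eps \im z > 0). $$
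Where $\Gamma$ crosses the real axis, all square roots in (\ref{decomp}) change sign, and $w_\eps$ has the same effect. So $\tilde{\l}$ is holomorphic and regular near $\Gamma$, and it depends analytically on $u$. We claim that
\begin{equation} \label{contour}
I_n = \frac{1}{2\pi} \int_\Gamma \ip{\varpi_n}{\tilde{\l}(z)} \, \frac{dz}{z}.
\end{equation}
Indeed, $\ip{\varpi_n}{\tilde{\l}} = \ip{\varpi_n}{\l_\eps(t(z))} \pm \frac{1}{2} \ell_n(s)$ with $s = \eps t(z)$, and the first term is holomorphic inside $\Gamma$. For the second, shrink $\Gamma$ onto the segment $\{ z : 1 \leq \eps t(z) \leq \tau_n \}$. The segment is traversed twice and covers $[1, \tau_n]$ twice, with $|dz/z| = |ds|/\sqrt{s^2-1}$. This gives (\ref{contour}).

\emph{Lax equation:} By (\ref{laxinv}), for $z$ near $\Gamma$ we can write $L(z) = \gamma \tilde{\l}(z)$ with $\gamma \in G$. The element $\gamma$ is unique up to the maximal torus and can locally be chosen analytic in all variables. Hence $X(z) := i \, \gamma \varpi_n$ is well defined and holomorphic near $\Gamma$, and
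\begin{equation} \label{xprop}
[X, L] = 0, \qquad \exp(2\pi \ad X) = \mathrm{Id}.
\end{equation}
Since $dL = [d\gamma \, \gamma^{-1}, L] + \gamma \, d\tilde{\l}$, formula (\ref{contour}) gives $dI_n = \frac{1}{2\pi i} \int_\Gamma \ip{X}{dL} \, \frac{dz}{z}$ on $\M_0$. Put $X^{(k)} := \frac{1}{2\pi i} \int_\Gamma X(z) z^{-k-1} dz$ and let $y$ be the $\h$-component of $X^{(0)}$. Further let
$$ y_k^+ := \ip{X^{(0)}}{f_k}, \quad y_k^- := \ip{X^{(0)}}{e_k} \quad (1 \leq k \leq r), $$
and $y_0^+ := \ip{X^{(1)}}{f_0}$, $y_0^- := \ip{X^{(-1)}}{e_0}$. Then $dI_n = \ip{y}{db} + \sum_k (y_k^+ + y_k^-) \, da_k$, and by (\ref{hamvf}) the flow of $I_n$ is given by
\begin{equation} \label{flow}
\dot{b} = \frac{1}{2} \sum_{k=0}^r a_k (y_k^+ + y_k^-) \a_k, \qquad \dot{a}_k = -\frac{1}{2} a_k \ip{\a_k}{y}.
\end{equation}

Let $X^{(0)}_-$ be the $\mathfrak{n}_-$-component of $X^{(0)}$. The formula
$$ B(z) := \frac{1}{2\pi i} \int_\Gamma \frac{X(w)}{w - z} \, dw - X^{(0)}_- - \frac{1}{2} y $$
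defines holomorphic functions $B^{in}$ inside and $B^{out}$ outside $\Gamma$. Both extend across $\Gamma$, where $B^{in} - B^{out} = X$. Note that $0$ and $\infty$ both lie outside. By (\ref{xprop}), $[B, L]$ has no jump across $\Gamma$ and so is a Laurent polynomial in $z$.

To identify it, assign to $z^j$ times a root vector of height $l$ the degree $jh + l$, and to $z^j \h$ the degree $jh$. The elements of degree $1$ are spanned by $\hat{e}_0 := z e_0$ and $\hat{e}_k := e_k$ ($k \geq 1$). Those of degree $-1$ are spanned by $\hat{f}_0 := z^{-1} f_0$ and $\hat{f}_k := f_k$ ($k \geq 1$). Expanding the Cauchy integral, we find
\begin{align*}
B^{out} &= \tfrac{1}{2} y + \textstyle\sum_k y_k^+ \hat{e}_k + (\textrm{degree} \geq 2) && \textrm{at } z = 0, \\
B^{out} &= -\tfrac{1}{2} y - \textstyle\sum_k y_k^- \hat{f}_k + (\textrm{degree} \leq -2) && \textrm{at } z = \infty.
\end{align*}
Hence $[B, L]$ has components only in the degrees $-1$, $0$, $1$. The first expansion shows that the components of degrees $-1$ and $0$ are $-\frac{1}{2} \sum a_k \ip{\a_k}{y} \hat{f}_k$ and $\sum a_k y_k^+ \a_k$. The second shows that those of degrees $1$ and $0$ are $-\frac{1}{2} \sum a_k \ip{\a_k}{y} \hat{e}_k$ and $\sum a_k y_k^- \a_k$. Comparing with (\ref{flow}) we obtain
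$$ \dot{L} = [B^{in}, L] = [B^{out}, L]. $$
Thus $u$ is conserved. In particular $H$ is conserved, so the flow is complete, and $\Gamma$ and $\tilde{\l}$ can be kept fixed along a trajectory.

\emph{Periodicity:} Indicate the time by a subscript $s$. Solve $\dot{\gamma}_s = (\ad B_s) \gamma_s$, $\gamma_0 = \mathrm{Id}$, with $B = B^{in}$ and with $B = B^{out}$. The solutions $\gamma_s^{in}$ and $\gamma_s^{out}$ take values in $G$ and are holomorphic on the closed inside and the closed outside of $\Gamma$ in the Riemann sphere, respectively. Each of them maps $L_0$ to $L_s$, and hence on $\Gamma$ it maps $X_0$ to $X_s$. It follows that on $\Gamma$
$$ \frac{d}{ds} \big( (\gamma_s^{out})^{-1} \gamma_s^{in} \big) = (\gamma_s^{out})^{-1} (\ad X_s) \gamma_s^{in} = (\gamma_s^{out})^{-1} \gamma_s^{in} \ad X_0, $$
so that $\gamma_s^{in} = \gamma_s^{out} \exp(s \ad X_0)$. By (\ref{xprop}), $\gamma_{2\pi}^{in}$ and $\gamma_{2\pi}^{out}$ fit together to a holomorphic matrix function on the sphere, which is a constant $\gamma_*$.

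Since $B^{out}(0) \in \h \oplus \mathfrak{n}_+$ and $B^{out}(\infty) \in \h \oplus \mathfrak{n}_-$, the element $\gamma_*$ lies in two opposite Borel subgroups, hence in the maximal torus. Write $\gamma_* e_k = \kappa_k e_k$ and $\gamma_* f_k = \kappa_k^{-1} f_k$. Then $L_{2\pi} = \gamma_* L_0$ says that $b(2\pi) = b(0)$ and $a_k(2\pi) = \kappa_k a_k(0) = \kappa_k^{-1} a_k(0)$. As the $a_k$ are positive, $\kappa_k = 1$. This proves Proposition \ref{periodic}. \qed

\section{Proof of Proposition \ref{hess}} \label{proofhess}

The proof is a version of Riemann's bilinear relation. Let $R(t) := \sqrt{1 - t^2}$ on the plane slit along $(-\infty, -1]$ and $[1, \infty)$. Since all $\tau_n$ exceed $1$, by (\ref{decomp}) the functions $\l$ and
$$ \varphi := \l - Z\l, \qquad \chi := \partial^2 \l $$
are holomorphic on this domain. The quotient $\ell_n(s)/R(s)$ is holomorphic on $\Pi_+ \setminus [1, \tau_n]$, and its integral over a counterclockwise loop around $[1, \tau_n]$ is $-2\pi i I_n$. We may differentiate this identity keeping the loop fixed. As $I_n - Z I_n = 0$ and $\partial^2 I_n = 0$, we get
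\begin{equation} \label{periods}
\oint \ip{\a_n}{\varphi} \, \frac{dt}{R} = \oint \ip{\a_n}{\chi} \, \frac{dt}{R} = 0
\end{equation}
for a loop around the segment from $\eps_n$ to $\eps_n \tau_n$. By (\ref{asymp}), $\chi/R = O(|t|^{-1-1/h})$. So the second loop can be deformed within $\Pi_{\eps_n}$ into the imaginary axis. This holds for every $n$, whence
\begin{equation} \label{axis}
\int_{i\R} \chi \, \frac{dt}{R} = 0.
\end{equation}
On the slit plane define, for $\eps = \pm$,
$$ V_\eps(t) := \int_{\eps 1}^t \varphi \, \frac{dt}{R}, \qquad F_\eps := \frac{\ip{V_\eps}{\chi}}{R}. $$

\begin{lemma} \label{residues}
$F_\eps$ extends meromorphically to $\Pi_\eps$, with poles at most at the points $\eps \tau_n$, $\eps_n = \eps$. The index $n$ contributes the residue $-\eta_n Z\tau_n \, (\partial \tau_n)^2/(\tau_n^2 - 1)$.
\end{lemma}

\begin{proof}
The substitution $t \mapsto -t$ exchanges the forms of the differentials $F_+ dt$ and $F_- dt$, so it suffices to treat $\eps = +$. For $\eps_n = +$ use a superscript $n$ for the product with $\a_n$, and use $\perp$ for the component orthogonal to all these $\a_n$. Then
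$$ F_+ = \frac{\ip{V_+^\perp}{\chi^\perp}}{R} + \frac{1}{2} \sum_{\eps_n = +} \frac{V_+^n \chi^n}{R}. $$
By (\ref{decomp}), $\varphi^\perp$ and $\chi^\perp$ are holomorphic on $\Pi_+$. The two boundary values of $V_+^\perp$ on $(1, \infty)$ are therefore opposite. So $V_+^\perp/R$ is single-valued and bounded near $1$, hence holomorphic on $\Pi_+$.

Next, $\sqrt{\tau_n - t} \, \varphi^n$ is holomorphic on $\Pi_+$, with value $-\frac{1}{2} g_n(\tau_n) Z\tau_n$ at $\tau_n$. The boundary values of $V_+^n$ are opposite on $(1, \tau_n)$. They vanish at $\tau_n$ by (\ref{periods}), and hence agree on $(\tau_n, \infty)$. The function $R \sqrt{\tau_n - t}$ has the same sign changes. So $V_+^n/(R \sqrt{\tau_n - t})$ is single-valued and bounded near $1$ and $\tau_n$, hence holomorphic on $\Pi_+$. Integrating from $\tau_n$, one finds that its value at $\tau_n$ is $g_n(\tau_n) Z\tau_n/(1 - \tau_n^2)$.

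Finally, $\sqrt{\tau_n - t} \, \chi^n$ is holomorphic on $\Pi_+$ except for a simple pole at $\tau_n$ with residue $\frac{1}{4} g_n(\tau_n) (\partial \tau_n)^2$. Multiplying the last two quantities and using $\eta_n = g_n(\tau_n)^2/8$ gives the lemma.
\end{proof}

As $t \to \infty$ in $\pm \im t > 0$, we have $R = \mp it \, (1 + O(|t|^{-2}))$ and, by (\ref{asymp}), $\varphi = t^{1/h} \zeta_\pm + O(|t|^{-1/h})$. Integration gives $V_\eps = \pm i h \l + O(1)$. Differentiating $\ip{\l}{\l} = 2u_1$ twice gives $\ip{\l}{\chi} = \partial^2 u_1 - \ip{\partial \l}{\partial \l}$. Therefore, by (\ref{asymp}),
\begin{equation} \label{finf}
F_\eps(t) = -\frac{h \, \partial^2 u_1 + o(1)}{t} \qquad (t \to \infty).
\end{equation}
Now integrate $F_+$ and $F_-$ over the boundaries of large half discs in $\Pi_+$ and $\Pi_-$, respectively, and add the results. As $V_+ - V_-$ is a constant vector, the contribution of the imaginary axis tends to zero by (\ref{axis}). By (\ref{finf}), that of the two arcs tends to $-2\pi i h \, \partial^2 u_1$. The residue theorem and Lemma \ref{residues} then yield (\ref{hessformula}). \qed

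\section{Proof of Theorem \ref{sumthm}} \label{final}

We first extend Theorem \ref{adethm} to one leaf of each remaining type, and then from one leaf to all of $\M$.

\emph{Symmetries:} Keep the notation of sections \ref{tools}--\ref{birkhoff}, and let $\Sigma$ be a group of automorphisms of the affine diagram. Each $\sigma \in \Sigma$ defines an orthogonal map of $E$ which permutes $\a_0, \ldots, \a_r$ and preserves the $m_n$. It thus acts on $\M_0 = E \times E$ as a linear symplectic map preserving $H$ and $Y_0$. Let $E^\Sigma$ be the fixed subspace, and $r'$ its dimension.

\begin{prop} \label{fold}
On $E^\Sigma \times E^\Sigma$ there are global real analytic canonical coordinates, with values in all of $\R^{2r'}$, in which $H$ is a real analytic function of the actions with positive definite Hessian on $\R_{\geq 0}^{r'}$.
\end{prop}

\begin{proof}
By Theorem \ref{adethm} the frequency map is a local diffeomorphism. So the tori on which the flow of $H$ has dense orbits are dense in $\M_0$, and every continuous integral of $H$ is a function of $I$. In particular $I_n \circ \sigma$ is a function of $I$, smooth on the open orthant. Its flow is $2\pi$-periodic, so its gradient with respect to $I$ lies in $\Z^r$ and is constant. As $\sigma(0) = 0$ and $I \geq 0$, we get $I \circ \sigma = SI$ for a matrix $S$ with nonnegative integer entries. The same holds for $\sigma^{-1}$, so $S$ is a permutation matrix.

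Hence $\sigma$ normalizes the torus action and preserves $Y$. By Proposition \ref{linear} it is linear in the coordinates $(x_n + iy_n)_n \in \C^r$. Being symplectic and permuting the $I_n$, it is a unitary map which permutes the coordinate lines.

The fixed subspace of $\Sigma$ in $\C^r$ is therefore an orthogonal sum of complex lines, at most one for each orbit $O$ of $\Sigma$ on the coordinate lines. Choose a unitary coordinate on each of these lines and let $I_O'$ be its action. On the fixed subspace, $I_n = I_O'/|O|$ if $n$ belongs to such an orbit $O$, and $I_n = 0$ otherwise. So the restriction of $H$ is the composition of $H_0$ with an injective linear map of $\R_{\geq 0}^{r'}$ into $\R_{\geq 0}^r$.
\end{proof}

\emph{Folding:} Now let $O$ run over the orbits of $\Sigma$ on the nodes $\{ 0, \ldots, r \}$, and put $\bar{\a}_O := |O|^{-1} \sum_{n \in O} \a_n$. These $r' + 1$ vectors span $E^\Sigma$, and on $E^\Sigma \times E^\Sigma$
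$$ H = \frac{1}{2} |p|^2 + \sum_O \Big( \sum_{n \in O} m_n \Big) e^{\ip{\bar{\a}_O}{q}}. $$
Suppose that no orbit contains two adjacent nodes. Then $|\bar{\a}_O|^2 = 2/|O|$, and for $O' \neq O$ the number $-2\ip{\bar{\a}_O}{\bar{\a}_{O'}}/|\bar{\a}_O|^2$ counts the neighbors in $O$ of a given node of $O'$. With this rule one checks the following table (cf. \cite{ot}).

\begin{center}
\begin{tabular}{l|l|l}
type of $(\bar{\a}_O)$ & type of $(\a_n)$ & $\Sigma$ is generated by \\ \hline
$A_1^{(1)}$ & $A_3^{(1)}$ & the half turn of the square \\
$B_l^{(1)}$, $l \geq 3$ & $D_{l+1}^{(1)}$ & the exchange of the tips of one fork \\
$C_l^{(1)}$, $l \geq 2$ & $A_{2l-1}^{(1)}$ & a reflection fixing two nodes \\
$F_4^{(1)}$ & $E_6^{(1)}$ & the exchange of two arms \\
$G_2^{(1)}$ & $D_4^{(1)}$ & a cyclic permutation of three tips \\
$A_{2l}^{(2)}$, $l \geq 1$ & $D_{2l+2}^{(1)}$ & all automorphisms \\
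$A_{2l-1}^{(2)}$, $l \geq 3$ & $D_{2l}^{(1)}$ & an involution exchanging the two forks \\
$D_{l+1}^{(2)}$, $l \geq 2$ & $D_{l+2}^{(1)}$ & the exchange of the tips in both forks at once \\
$E_6^{(2)}$ & $E_7^{(1)}$ & the exchange of the two long arms \\
$D_4^{(3)}$ & $E_6^{(1)}$ & a cyclic permutation of the arms
\end{tabular}
\end{center}

By the classification (\cite{kac}, Tables Aff 1--3), the first column lists all affine types not covered by Theorem \ref{adethm}.

\begin{proof}[Proof of Theorem \ref{sumthm}]
The type determines the vectors $\a_n$ up to an isometry and a common factor, and the latter only multiplies $J$ by a constant. So by Theorem \ref{adethm}, Proposition \ref{fold}, and the table, for every type there is a leaf $\{ C = C_0 \}$ with global real analytic canonical coordinates $\Omega_0$ in which $H = H_0(I)$. Here $H_0$ is real analytic with positive definite Hessian on $\R_{\geq 0}^r$. With $\kappa := C(b,a)/C_0$ define
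$$ \Omega(b,a) := \big( \sqrt{\kappa} \; \Omega_0(b/\kappa, a/\kappa), \; C(b,a) \big). $$
This is a real analytic diffeomorphism of $\M$ onto $\P$. By (\ref{hamvf}), composing two functions with $(b,a) \mapsto (b/\kappa, a/\kappa)$ multiplies their bracket by $1/\kappa$. The factor $\sqrt{\kappa}$ compensates for this. As $C$ is a Casimir function, $\Omega$ preserves Poisson brackets. Since $H$ is homogeneous of degree two in $(b,a)$,
$$ \hat{H}(I, C) = \kappa^2 H_0(I/\kappa), $$
which gives (ii) and (iii).
\end{proof}

\appendix

\section{Proof of Lemma \ref{mono}} \label{proofmono}

We derive a system of integral equations for the $g_n$ with a positive kernel and apply a maximum principle to it.

The function $g_n(s) = \ip{\a_n}{\l(\eps_n s)}/\sqrt{\tau_n - s}$ is holomorphic on $\C \setminus (-\infty, 0)$ and satisfies $g_n(\bar{s}) = \overline{g_n(s)}$. By (\ref{asymp}) it is $O(|s|^{1/h - 1/2})$, so it tends to zero at infinity, as $h \geq 3$. Its boundary values on the cut are given by (\ref{decomp}) with $\eps = -\eps_n$. There $\l_\eps$ is real, and only the neighbors $k$ of $n$ contribute to the sum. Hence for $y > 0$
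$$ \im g_n(-y + i0) = -\frac{1}{2} \sum_{k=1}^r c_{nk} \sqrt{\frac{\max(y - \tau_k, 0)}{y + \tau_n}} \; g_k(y). $$
Cauchy's formula then gives, for $s > 0$,
\begin{equation} \label{inteq}
g_n(s) = \frac{1}{2\pi} \sum_{k=1}^r c_{nk} \int_{\tau_k}^\infty \sqrt{\frac{y - \tau_k}{y + \tau_n}} \; \frac{g_k(y)}{y + s} \, dy.
\end{equation}
As $g_k > 0$, this shows that $\partial g_n/\partial s \leq 0$.

Now fix $l$ and put $\dot{g}_n := \partial g_n/\partial \tau_l$. By (\ref{asymp}), $\dot{g}_n(s) = O(s^{-1/2 - 1/h})$ as $s \to \infty$, locally uniformly in $u$. Since $\dot{g}_n$ is also bounded near $0$, there is a smallest $K \geq 0$ such that
$$ \dot{g}_n(s) \leq K v_n/\sqrt{s} \qquad (s > 0, \; 1 \leq n \leq r). $$
We may differentiate (\ref{inteq}) under the integral sign: the integrand vanishes at the lower limit, its derivative has an integrable singularity there, and the decay at infinity is locally uniform. The square root in (\ref{inteq}) is at most $1$ and is nonincreasing in $\tau_l$. Dropping the nonpositive terms in which it is differentiated, we obtain
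$$ \dot{g}_n(s) \leq \frac{K}{2\pi} \sum_{k=1}^r c_{nk} v_k \int_0^\infty \frac{dy}{\sqrt{y} \, (y + s)} = K \cos\Big( \frac{\pi}{h} \Big) \frac{v_n}{\sqrt{s}}. $$
By minimality, $K \leq K \cos(\pi/h)$. Hence $K = 0$, which means that $\dot{g}_n \leq 0$. \qed

\end{document}
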